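\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp large deviations for convex sets]{Sharp large deviations for convex sets\\ with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

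\begin{abstract}
By estimates of Ney from 1983, the probability that the mean of $n$ independent identically distributed random vectors falls in a convex set $B\subset\RR^d$ with a dominating point is an exponential times a prefactor of order between $n^{-d/2}$ and $n^{-1/2}$. The prefactor has been expected to be a power of $n$, and this is known for regular boundaries.

We determine the prefactor for every convex set with nonempty interior, with no smoothness assumption on the set or on the distribution, and we list all the orders that occur. If $B$ is semialgebraic, the order is a rational power of $n$. For a typical convex body the power law fails: in almost every direction, the exponent oscillates between those of Ney's two bounds.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent random vectors in $\RR^d$ with a common law $\mu$, and let $S_n=X_1+\cdots+X_n$. A \emph{sharp large deviation theorem} gives the probability $\PP(S_n\in nB)$ of a rare event up to a bounded factor, or up to a factor $1+o(1)$, where Cram\'er's theorem gives only its exponential rate. For $d=1$ such theorems go back to \cite{BR60, P65}. In higher dimension the answer depends on the shape of $B$, and it has been studied in \cite{BRo65, N83, I95, AB97, BM99, BB05} among other places.

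\subsection{Estimates formulated in terms of dominating points}

Throughout, $d\ge2$ and $\mu$ is not carried by an affine hyperplane. Put
\[
\Lambda(\theta)=\log\int e^{\theta\cdot x}\,d\mu(x),\qquad I(x)=\sup_\theta\,\{\theta\cdot x-\Lambda(\theta)\},
\]
and let $D$ be the interior of $\{\Lambda<\infty\}$. Let $B$ be a convex Borel set with nonempty interior. A point $a\in\partial B$ is a \textbf{dominating point} of $B$, with \textbf{tilt} $\theta\in D\setminus\{0\}$, if
\[
a=\nabla\Lambda(\theta)\qquad\text{and}\qquad \theta\cdot(x-a)\ge0\quad\text{for all }x\in B.
\]
Such a point minimizes $I$ on $\overline B$. It exists under mild conditions.

\begin{theorem}\cite{N83, N84}
Suppose that $\{\Lambda<\infty\}$ is open, that $\EE X_1\notin\overline B$, and that the interior of $B$ meets the interior of the convex hull of $\supp\mu$. Then $B$ has a unique dominating point.
\end{theorem}

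We only assume that a dominating point is given. Define the \textbf{prefactor}
\[
p_n:=e^{nI(a)}\,\PP(S_n\in nB).
\]
The estimates that Ney \cite{N83} derived from the dominating point read
\begin{equation}\label{ney}
c\,n^{-d/2}\le p_n\le C\,n^{-1/2}\qquad(n\text{ large}).
\end{equation}
See \cite{EK96} for dominating points in Banach spaces. An orthant seen from its vertex attains the lower bound, and a half-space attains the upper bound. This leaves the following problem, which we call Ney's problem.

\begin{question}\label{Q0}
What is the true size of $p_n$? Is it always a power of $n$, with an exponent determined by the geometry of $B$ at $a$?
\end{question}

The closest earlier work is that of Iltis \cite{I95}. He obtained $p_n\sim c\,n^\gamma$ for boundaries with a regular, power-like behavior at $a$, under additional conditions on $\mu$. Smooth boundaries are treated in \cite{AB97, BM99}. For sufficiently regular laws, $p_n$ is asymptotic to an integral of the saddlepoint density over $B$ \cite{BRo65, BB05}, and these papers evaluate the integral for regular boundaries. Corners of orthants are handled in \cite{PB19} for the related hitting problem. To our knowledge, Question~\ref{Q0} has remained open for general convex sets.

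\subsection{The cap volume}

Let $\Sigma=\nabla^2\Lambda(\theta)$, which is positive definite. The second order Taylor polynomial of $I-I(a)$ at $a$ is
\[
q(x)=\theta\cdot(x-a)+\tfrac12\,\Sigma^{-1}(x-a)\cdot(x-a).
\]
We define the \textbf{cap volume} of $B$ at $a$ by
\begin{equation}\label{Vdef}
V(t):=\vol K_t,\qquad K_t:=\{x\in\overline B: q(x)\le t\},\qquad t>0.
\end{equation}
As $t\to0$, it is asymptotic to the volume of $\{x\in B: I(x)\le I(a)+t\}$, see Lemma~\ref{le:V}.

Let $G$ be the closed subgroup of $\RR^d$ generated by the differences of points of $\supp\mu$. The law $\mu$ is \textbf{non-lattice} if $G=\RR^d$. This is weaker than Cram\'er's condition on the characteristic function, and it allows finitely supported laws. In general $S_n$ lies in a coset of $G$. Let $m_n$ be the Haar measure of $G$, moved to this coset and normalized so that the measure of a large ball is asymptotic to its volume. In the non-lattice case $m_n$ is Lebesgue measure.

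We write $u_n\asymp v_n$ if $u_n/v_n$ lies between two positive constants for all large $n$. The second half of Question~\ref{Q0} has a weak and a strong form.

\begin{question}\label{Q1}
Let $B$ be a convex set with nonempty interior and a dominating point.
\begin{enumerate}
\item Does $\log p_n/\log n$ converge?
\item If $\mu$ is non-lattice, is $p_n\sim c\,n^\gamma$ for some $c>0$ and $\gamma\in\RR$?
\end{enumerate}
\end{question}

\subsection{Main results}

Even the weak form is false, and its failure is typical. Recall that the convex bodies of $\RR^d$ form a Baire space in the Hausdorff metric.

\begin{theorem}\label{th:generic}
Every $B$ in a residual set of convex bodies has the following property. For almost every unit vector $u$, and for every law $\mu$ for which $B$ has a dominating point with tilt in the direction $u$,
\[
\liminf_{n\to\infty}\frac{\log p_n}{\log n}=-\frac d2,\qquad \limsup_{n\to\infty}\frac{\log p_n}{\log n}=-\frac12 .
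\]
In particular, Question~\ref{Q1}(1) has a negative answer for the standard normal law and a strictly convex body with $C^1$ boundary.
\end{theorem}

We derive this from our main result, which gives the prefactor in all cases.

\begin{theorem}\label{th:main}
Let $B$ be a convex Borel set with nonempty interior and a dominating point $a$.
\begin{enumerate}
\item The order of the prefactor is
\[
p_n\asymp n^{d/2}\,V(1/n).
\]
\item More precisely,
\[
p_n\sim\frac{1}{(2\pi n)^{d/2}\sqrt{\det\Sigma}}\int_{nB}e^{-nq(y/n)}\,dm_n(y).
\]
\item If $\mu$ is non-lattice, then $p_n\sim c\,n^\gamma$ with $c>0$ if and only if $V(t)\sim c't^{\rho}$ as $t\to0$, where $\rho=\frac d2-\gamma$ and $c=c'\,\Gamma(1+\rho)(2\pi)^{-d/2}(\det\Sigma)^{-1/2}$.
\end{enumerate}
\end{theorem}

The law may be lattice, non-lattice, or lattice in some directions only. Theorem~\ref{th:uniform} gives a version that is uniform in the set and in the tilt. Part (1) also leads to a complete list of the possible orders.

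\begin{theorem}\label{th:class}
Fix $\mu$ and $\theta\in D\setminus\{0\}$, and let $(u_n)_{n\ge1}$ be a positive sequence. The following are equivalent.
\begin{enumerate}
\item We have $p_n\asymp u_n$ for some convex Borel set with nonempty interior and a dominating point with tilt $\theta$.
\item There is $C>0$ such that, for all $1\le m\le n$,
\[
u_n\le C\,n^{-1/2}\qquad\text{and}\qquad \frac1C\Big(\frac mn\Big)^{d/2}\le\frac{u_n}{u_m}\le C\Big(\frac nm\Big)^{d/2-1}.
\]
\end{enumerate}
The set in \textup{(1)} can be chosen compact.
\end{theorem}

For example, (2) holds for $u_n=\exp\int_0^{\log n}\gamma(s)\,ds$ whenever $\gamma$ is a measurable function with values in $[-\frac d2,-\frac12]$. Hence any two numbers $\gamma_-\le\gamma_+$ in this interval occur as the lower and upper limits of $\log p_n/\log n$.

On the positive side, both forms of Question~\ref{Q1} hold for all sets described by polynomial inequalities, however singular they are at $a$.

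\begin{corollary}\label{co:tame}
Suppose that $B$ is semialgebraic or subanalytic near $a$. Then $p_n\asymp n^\gamma$ for a rational $\gamma\in[-\frac d2,-\frac12]$, and $p_n\sim c\,n^\gamma$ with $c>0$ if $\mu$ is non-lattice. Every rational number in this interval occurs.
\end{corollary}

The proof of Theorem~\ref{th:main} starts, as in \cite{N83}, from the exponential change of measure, and then sums Stone's local limit theorem \cite{St65, St67} over small cells. For a general law that theorem has no error rate, and the main term can be as small as the probability of a single cell. So the errors must be compared with the main term without knowing its size. Convexity does this: the total weight of all unit cells that touch $nB$ is at most a constant times the main term (Lemma~\ref{le:cells}).

Section 2 contains the convex geometry of the cap volume. Section 3 treats the local limit theorem and its summation over convex sets. The results above are proved in Section 4, which ends with an application to the Gibbs conditioning principle.

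\section{Convex sets and their cap volumes}

In this section $c$ and $C$ denote positive constants that may depend on $B$, $\theta$ and $\Sigma$. Each $K_t$ is compact and convex, contains $a$, and has nonempty interior.

\subsection{Basic inequalities}

\begin{lemma}\label{le:V}
The cap volume has the following properties.
\begin{enumerate}
\item[(a)] $V(t)\le C\,t^{(d+1)/2}$ for $t>0$.
\item[(b)] $V(T)\le(T/t)^d\,V(t)$ for $0<t\le T$.
\item[(c)] $V(T)\ge c\,(T/t)\,V(t)$ for $0<t\le T\le1$.
\item[(d)] $V(t)\sim\vol\{x\in B: I(x)\le I(a)+t\}$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both terms of $q$ are nonnegative on $\overline B$. So on $K_t$ we have $0\le\theta\cdot(x-a)\le t$ and $|x-a|\le C\sqrt t$, which gives (a). Since $q$ is convex and $q(a)=0$, we have $a+(t/T)(K_T-a)\subset K_t$, which gives (b).

For (c), fix an interior point $a+v$ of $K_1$ and put $b=\theta\cdot v>0$. Then $a+sv\in K_s$ for $0<s\le1$. Hence $\frac12(K_t+a+sv)\subset K_T$ for $0\le s\le T$. This set has volume $2^{-d}V(t)$ and lies in the slab $sb\le2\,\theta\cdot(x-a)\le sb+t$. When $s$ runs over the multiples of $t/b$ in $[0,T]$, we get at least $bT/t$ slabs with disjoint interiors. This proves (c).

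For (d), note that $I$ is smooth near $a$, with gradient $\theta$ and Hessian $\Sigma^{-1}$ at $a$. Since $q(x)\ge c|x-a|^2$ on $B$, we get $I(x)-I(a)=(1+o(1))\,q(x)$ as $x\to a$ in $B$. By convexity of $I$ and $B$, the sets in (d) therefore shrink to $a$. For each $\ep>0$ and small $t$, they lie between $K_{(1-\ep)t}\cap B$ and $K_{(1+\ep)t}$. Now apply (b).
\end{proof}

By (b), $V(t)/t^d$ increases as $t$ decreases. Its limit detects conical points. The same dichotomy was proved by Kim and Wang \cite[Section 4]{KW25} for Laplace integrals over the polar of a Newton convex body.

\begin{proposition}\label{pr:cone}
The limit of $V(t)/t^d$ as $t\to0$ is finite if and only if there is $c>0$ with $\theta\cdot(x-a)\ge c|x-a|$ for all $x\in B$.
\end{proposition}

\begin{proof}
Let $T=\bigcup_{t>0}t^{-1}(\overline B-a)$. As $t$ decreases to $0$, the sets $t^{-1}(K_t-a)$ increase. Up to a null set, their union is $\{y\in T:\theta\cdot y\le1\}$. This convex set has nonempty interior, so it has finite volume exactly when it is bounded. Since $T$ is a cone, boundedness is the stated condition.
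\end{proof}

\subsection{Semialgebraic and subanalytic sets}

Semialgebraic sets and globally subanalytic sets form o-minimal structures. We use three standard facts about these two structures \cite{D98, DM96}.
\begin{itemize}
\item A definable subset of $\RR$ is a finite union of points and intervals.
\item A definable family of nonempty sets has a definable selection.
\item A positive definable function on $(0,\ep)$ is asymptotic to $c\,t^\rho$ as $t\to0$, with $c>0$ and $\rho$ rational.
\end{itemize}

\begin{proposition}\label{pr:tame}
If $B$ is semialgebraic or subanalytic near $a$, then $V(t)\sim c\,t^\rho$ as $t\to0$, with $c>0$ and $\rho$ rational.
\end{proposition}

\begin{proof}
For small $t$, the sets $K_t-a$ form a definable family. Select definably a matrix $M_t$ whose $d$ columns lie in $K_t-a$ and maximize $|\det M_t|$. The set $E_t=M_t^{-1}(K_t-a)$ contains the standard simplex, because $a\in K_t$. By maximality and Cramer's rule it lies in $[-1,1]^d$.

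For each $y$, the set $\{t: y\in E_t\}$ is definable, so $1_{E_t}(y)$ converges as $t\to0$. By dominated convergence, $\vol E_t$ tends to a limit in $[1/d!,2^d]$. Finally $V(t)=|\det M_t|\vol E_t$, and $|\det M_t|$ is a positive definable function.
\end{proof}

\subsection{Typical convex bodies}

The use of Baire category to produce irregular convex bodies goes back to Klee \cite{K59} and Gruber \cite{G77}. We need a statement that holds in almost every direction and for all quadratic forms at once.

\begin{proposition}\label{pr:baire}
For every $B$ in a residual set of convex bodies, and almost every unit vector $u$, the following holds. Let $a$ minimize $u\cdot x$ on $B$, let $\theta$ be a positive multiple of $u$, let $\Sigma$ be positive definite, and define $V$ by \eqref{Vdef}. Then
\[
\liminf_{t\to0}\frac{\log V(t)}{\log t}=\frac{d+1}2,\qquad\limsup_{t\to0}\frac{\log V(t)}{\log t}=d.
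\]
\end{proposition}

\begin{proof}
Let $B_{u,t}=\{x\in B: u\cdot x\le t+\min_{y\in B}u\cdot y\}$. The half-space in this definition meets the interior of $B$. So for fixed $t>0$, the body $B_{u,t}$ depends continuously on $(B,u)$ \cite[Section 1.8]{Sc14}, and so do its volume and diameter. Let $\sigma$ be the uniform probability measure on the unit sphere.

Let $\mathcal A_j$ be the set of bodies for which there is $t\in(0,1/j)$ with
\[
\diam B_{u,t}<t^{\frac12-\frac1j}\quad\text{and}\quad\vol B_{u,t}>t^{\frac{d+1}2+\frac1j}\qquad\text{for all }u.
\]
It is open, since the sphere is compact. It is dense, since it contains all bodies with smooth, positively curved boundary.

Let $\mathcal B_j$ be the set of bodies for which there is $t\in(0,1/j)$ with
\[
\sigma\{u:\vol B_{u,t}\ge t^{d-\frac1j}\}<2^{-j}.
\]
By Fatou's lemma the left side is upper semicontinuous in $B$, so $\mathcal B_j$ is open. If $B$ is a polytope, then for almost every $u$ we have $\vol B_{u,t}=c(u)t^d$ for small $t$. Thus $\mathcal B_j$ contains all polytopes and is dense.

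Let $B$ lie in all $\mathcal A_j$ and all $\mathcal B_j$, with corresponding numbers $t_j$ and $t_j'$. We have $K_{|\theta|t}\subset B_{u,t}$. Since $a\in B_{u,t}$, we also have $B_{u,t}\subset K_s$ for $s=|\theta|t+C(\diam B_{u,t})^2$. By the Borel--Cantelli lemma, for almost every $u$ and all large $j$,
\[
V\big(|\theta|t_j'\big)<(t_j')^{d-\frac1j},\qquad V\big(C\,t_j^{1-\frac2j}\big)>t_j^{\frac{d+1}2+\frac1j}.
\]
On the other hand $c\,t^d\le V(t)\le C\,t^{(d+1)/2}$ for $t\le1$, by Lemma~\ref{le:V}. The two limits follow.
\end{proof}

\section{The local limit theorem and convex sets}

The closed subgroup $G$ spans $\RR^d$. The assertions of Theorem~\ref{th:main} are invariant under linear changes of coordinates, so we may assume that
\[
G=\RR^k\times\ZZ^{d-k},\qquad 0\le k\le d.
\]
For a coset $H$ of $G$, let $m_H$ be the product of Lebesgue measure and counting measure on $H$. Put $Q_\delta=[0,\delta)^k\times\{0\}$, and write $\BB(y,r)$ for an open ball.

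Fix a compact set $\Theta\subset D$, which may contain $0$. For $\theta\in D$, let $\PP_\theta$ make the $X_i$ independent with law $\mu_\theta=e^{\theta\cdot x-\Lambda(\theta)}\mu$. This law has mean $a_\theta=\nabla\Lambda(\theta)$ and covariance $\Sigma_\theta=\nabla^2\Lambda(\theta)$. Let $g_\theta$ be the centered normal density with covariance $\Sigma_\theta$. The vector
\[
Y_n:=S_n-na_\theta
\]
takes its values in a coset $H_n=H_{n,\theta}$ of $G$.

\subsection{A weighted local limit theorem}

Part (a) below is Stone's theorem \cite{St65, St67}. We recall its proof because we need uniformity in $\theta$.

\begin{lemma}\label{le:llt}
Fix $\delta\in(0,1]$. Uniformly in $\theta\in\Theta$ and $y\in H_n$, we have:
\begin{enumerate}
\item[(a)] $n^{d/2}\,\PP_\theta(Y_n\in y+Q_\delta)=\delta^kg_\theta(y/\sqrt n)+o(1)$ as $n\to\infty$;
\item[(b)] $n^{d/2}\,\PP_\theta(Y_n\in y+Q_1)\le C\,e^{-2|y|/\sqrt n}$ for all large $n$.
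\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=(z',z'')\in\RR^k\times\RR^{d-k}$. Let $f$ be a continuous integrable function on $\RR^k$ whose Fourier transform has compact support, and put $F(z)=f(z')1_{\{z''=0\}}$ on $G$. Let $\chi_\theta$ be the characteristic function of $X_1-a_\theta$ under $\PP_\theta$. Fourier inversion gives
\[
\EE_\theta F(Y_n-y)=(2\pi)^{-d}\int_{\RR^k\times[-\pi,\pi]^{d-k}}\hat f(\xi')\,\chi_\theta(\xi)^n\,e^{-i\xi\cdot y}\,d\xi .
\]
We have $|\chi_\theta(\xi)|=1$ exactly when $\xi\cdot G\subset2\pi\ZZ$. In the domain of integration this forces $\xi=0$. The third moments of $\mu_\theta$ are bounded on $\Theta$, and $\chi_\theta(\xi)$ is continuous in $(\theta,\xi)$. Hence $|\chi_\theta(\xi)|\le e^{-c|\xi|^2}$ on the support of the integrand, and $\chi_\theta(\xi/\sqrt n)^n\to e^{-\Sigma_\theta\xi\cdot\xi/2}$, both uniformly on $\Theta$. After rescaling $\xi$, dominated convergence gives
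\[
n^{d/2}\,\EE_\theta F(Y_n-y)=g_\theta(y/\sqrt n)\int f+o(1)
\]
uniformly in $\theta$ and $y$.

It remains to squeeze the indicator of $[0,\delta)^k$ between two such functions $f$ with nearly equal integrals. For $k=1$ use Selberg's functions $f_-\le1_{[0,\delta)}\le f_+$, for which $\int(f_+-f_-)$ can be made arbitrarily small \cite{V85}. For general $k$ use
\[
\prod_if_+(z_i)\qquad\text{and}\qquad\prod_if_+(z_i)-\sum_j(f_+-f_-)(z_j)\prod_{i\ne j}f_+(z_i).
\]
This proves (a).

For (b), choose $\eta$ with $|\eta|=2/\sqrt n$ and $\eta\cdot y=2|y|/\sqrt n$. For large $n$, the point $\theta+\eta$ stays in a fixed compact subset of $D$. On the event $E=\{S_n\in na_\theta+y+Q_1\}$, the logarithm of the density of $\PP_\theta$ with respect to $\PP_{\theta+\eta}$ for the first $n$ steps is
\[
-\eta\cdot(S_n-na_\theta)+n\big(\Lambda(\theta+\eta)-\Lambda(\theta)-\eta\cdot a_\theta\big)\le-\frac{2|y|}{\sqrt n}+C.
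\]
Moreover $\PP_{\theta+\eta}(E)\le Cn^{-d/2}$, by (a) for the larger compact set.
\end{proof}

The error in (a) is both $o(1)$ and $O(e^{-2|y|/\sqrt n})$. We take the geometric mean of these two bounds. It follows that, for fixed $\delta,\ep\in(0,1]$ and all large $n$, uniformly on $\Theta$, the vector $Z=Y_n$ under $\PP_\theta$ satisfies
\begin{equation}\label{wllt}
\Big|\,n^{d/2}\,\PP(Z\in y+Q_\delta)-\delta^kg_\theta(y/\sqrt n)\Big|\le\ep\,\delta^k\,e^{-|y|/\sqrt n}\qquad\text{for all }y\in H,
\end{equation}
with $H=H_n$.

\subsection{Summation over a convex set}

For $n\ge1$ and $\theta\in\Theta$, put
\[
\phi(y)=\theta\cdot y+\frac1{2n}\,\Sigma_\theta^{-1}y\cdot y,\qquad\psi(y)=\theta\cdot y+\frac{|y|}{\sqrt n}.
\]
Fix $L>0$ and $r>2\sqrt{d-k}$. In the non-lattice case any $r>0$ is allowed.

\begin{definition}
A convex Borel set $A$ is \textbf{\emph{admissible}} for $(n,\theta)$ if $0\in\overline A$, if $\theta\cdot y\ge0$ on $A$, and if $A_L:=A\cap\{\phi\le L\}$ contains a ball $\BB(y_0,r)$.
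\end{definition}

In the rest of this section, constants depend only on $\mu,\Theta,L$ and $r$. Given a coset $H$ of $G$, we tile it by \emph{unit cells} $U=y_U+Q_1$, where $y_U$ runs over a translate of $\ZZ^d$ in $H$. We give $U$ the weight $w_U=e^{-\psi(y_U)}$.

\begin{lemma}\label{le:cells}
For every admissible $A$ and every coset $H$,
\[
\sum_{U\cap A\ne\emptyset}w_U\le C\vol A_L\qquad\text{and}\qquad m_H(A_L)\ge2^{-d}\vol A_L .
\]
\end{lemma}

\begin{proof}
Let $j\ge1$ be an integer, and let $y\in A$ satisfy $\psi(y)\le j$. Then $0\le\theta\cdot y\le j$ and $|y|\le j\sqrt n$. For a small constant $\kappa\in(0,1]$, the point $\kappa y/j$ lies in $\overline A$ and satisfies $\phi(\kappa y/j)\le\kappa+C\kappa^2<L$. Therefore
\[
A\cap\{\psi\le j\}\subset\frac j\kappa\,\overline{A_L}.
\]
Suppose that $U$ meets the set on the left. Then the cube $y_U+[0,1)^d$ lies within distance $\sqrt d$ of that set, and hence it lies in
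\[
\frac j\kappa\,\overline{A_L}+\frac{\sqrt d}r\,\big(\overline{A_L}-y_0\big).
\]
By convexity, this is a translate of $(j/\kappa+\sqrt d/r)\overline{A_L}$. The cubes are disjoint, so at most $Cj^d\vol A_L$ unit cells meet $A\cap\{\psi\le j\}$.

The function $\psi$ is nonnegative on $A$ and has a bounded Lipschitz constant. So if $j\ge1$ is the least integer for which $U$ meets $A\cap\{\psi\le j\}$, then $w_U\le Ce^{-j}$. Summing over $j$ gives the first inequality.

For the second, let $\pi:\RR^d\to H$ round the last $d-k$ coordinates down to their values in $H$. It moves points by at most $\sqrt{d-k}<r/2$, and it pushes Lebesgue measure to $m_H$. The set $A'=\frac12(A_L+y_0)$ satisfies $A'+\BB(0,r/2)\subset A_L$. Hence $A'\subset\pi^{-1}(A_L)$, and $m_H(A_L)\ge\vol A'=2^{-d}\vol A_L$.
\end{proof}

\begin{proposition}\label{pr:sum}
Let $A$ be admissible, let $H$ be a coset of $G$, and put
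\[
J:=\int_Ae^{-\theta\cdot y}g_\theta(y/\sqrt n)\,dm_H(y)=g_\theta(0)\int_Ae^{-\phi}\,dm_H .
\]
Then $c\vol A_L\le J\le C\vol A_L$. Moreover, let $1/\delta$ be a positive integer, let $\ep\in(0,1]$, and let $Z$ be a random vector in $H$ that satisfies \eqref{wllt}. Then
\[
\Big|\,n^{d/2}\,\EE\big[e^{-\theta\cdot Z};\,Z\in A\big]-J\Big|\le C(\delta+\ep)\,J .
\]
\end{proposition}

\begin{proof}
Consider the two measures on $H$ given by
\[
d\nu=n^{d/2}e^{-\theta\cdot y}\,\PP(Z\in dy),\qquad d\nu_0=e^{-\theta\cdot y}g_\theta(y/\sqrt n)\,dm_H .
\]
The density $g_\theta(x)$ and its gradient are bounded by $Ce^{-|x|}$. Thus $\nu_0(U)\le Cw_U$ for each unit cell, while $\nu_0(A)\ge g_\theta(0)e^{-L}m_H(A_L)$. Lemma~\ref{le:cells} now gives both bounds for $J=\nu_0(A)$.

Divide each unit cell $U$ into $\delta^{-k}$ translates of $Q_\delta$, which we call small cells. On a small cell, $e^{-\theta\cdot y}$ varies by a factor $1+O(\delta)$. So \eqref{wllt} gives, for each small cell $Q\subset U$,
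\begin{equation}\label{small}
|\nu(Q)-\nu_0(Q)|\le C(\delta+\ep)\,\delta^kw_U,\qquad\nu(Q)+\nu_0(Q)\le C\,\delta^kw_U .
\end{equation}

Call a small cell \emph{cut} if it meets $A$ but is not contained in $A$. If $k=0$ there are no cut cells. If $k\ge1$, a cut cell in $U$ lies within distance $\sqrt k\,\delta$ of the boundary of the convex set $A\cap U$, taken in the affine span of $U$. This neighborhood has $k$-dimensional volume at most $C\delta$, because intrinsic volumes of convex sets are monotone under inclusion. Hence $U$ contains at most $C\delta^{1-k}$ cut cells.

Apply the first inequality of \eqref{small} to the small cells contained in $A$, and the second to the cut cells. We obtain
\[
|\nu(A)-\nu_0(A)|\le C(\delta+\ep)\sum_{U\cap A\ne\emptyset}w_U .
\]
By Lemma~\ref{le:cells} and the lower bound for $J$, the sum is at most $CJ$.
\end{proof}

\section{Proofs of the main results}

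\subsection{A uniform theorem}

We keep the coordinates of Section 3.

\begin{theorem}\label{th:uniform}
Fix $\Theta$, $L$ and $r$ as in Section 3. As $n\to\infty$, uniformly in $\theta\in\Theta$ and in the sets $A$ admissible for $(n,\theta)$,
\[
e^{nI(a_\theta)}\,\PP(S_n\in na_\theta+A)\sim\frac{g_\theta(0)}{n^{d/2}}\int_Ae^{-\phi}\,dm_{H_n}\asymp\frac{\vol A_L}{n^{d/2}} .
\]
\end{theorem}

\begin{proof}
Since $I(a_\theta)=\theta\cdot a_\theta-\Lambda(\theta)$, the left side equals $\EE_\theta[e^{-\theta\cdot Y_n};\,Y_n\in A]$. Apply Proposition~\ref{pr:sum} to $Z=Y_n$. Its constants do not depend on $\delta$ or $\ep$. Let first $n\to\infty$, and then $\delta,\ep\to0$.
\end{proof}

If $0\in D$, the tilt may vanish or tend to $0$. So Theorem~\ref{th:uniform} covers normal and moderate deviations as well.

\subsection{Proof of Theorem~\ref{th:main}}

Take $\Theta=\{\theta\}$ and $A=n(B-a)$. Choose a ball $\BB(a+v,\tau)\subset B$. Since $a\in\overline B$, the set $A$ contains $\BB(sv,s\tau)$ for $0<s\le n$. Fix $r>2\sqrt{d-k}$ and put $s=r/\tau$. On the fixed ball $\BB(sv,r)$, the function $\phi$ is bounded by some $L\ge1$ independent of $n$. Thus $A$ is admissible for all $n\ge s$.

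We have $\phi(y)=nq(a+y/n)$ and $g_\theta(0)=(2\pi)^{-d/2}(\det\Sigma)^{-1/2}$. So the asymptotic formula of Theorem~\ref{th:uniform} is assertion (2). By Lemma~\ref{le:V}(b),
\[
\vol A_L=n^dV(L/n)\asymp n^dV(1/n),
\]
which gives (1).

In the non-lattice case, (2) reads
\[
p_n\sim\Big(\frac n{2\pi}\Big)^{d/2}\frac1{\sqrt{\det\Sigma}}\int_0^\infty e^{-nt}\,dV(t).
\]
The integral is monotone in $n$, so a power asymptotic along the integers extends to real $n\to\infty$. By Karamata's Abelian and Tauberian theorems \cite[XIII.5]{F71}, for $\rho>0$ the integral is asymptotic to $c'\,\Gamma(1+\rho)\,n^{-\rho}$ if and only if $V(t)\sim c't^\rho$ as $t\to0$. By (1) and Lemma~\ref{le:V}(a), only $\rho\ge\frac{d+1}2$ can occur. This proves (3). \qed

\begin{remark}
Part (1) and Lemma~\ref{le:V} give \eqref{ney} for every $\mu$. By Proposition~\ref{pr:cone}, the lower bound is the true order exactly when $\theta\cdot(x-a)\ge c|x-a|$ on $B$; otherwise $n^{d/2}p_n\to\infty$. The upper bound is the true order whenever $B$ contains an open ball with $a$ on its boundary, since then $V(t)\ge c\,t^{(d+1)/2}$ for small $t$.
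\end{remark}

\subsection{The possible orders}

\begin{proof}[Proof of Theorem~\ref{th:class}]
If (1) holds, then $u_n\asymp n^{d/2}V(1/n)$. The three inequalities in (2) are then parts (a), (b) and (c) of Lemma~\ref{le:V}.

Conversely, assume (2) and put $w_n=(n^{1-d/2}u_n)^{1/(d-1)}$. The conditions become
\begin{equation}\label{wn}
w_n\le Cn^{-1/2},\qquad w_n\le Cw_m,\qquad mw_m\le Cnw_n\qquad(m\le n).
\end{equation}
Define
\[
w(h)=\inf_{n\ge1}\,w_n(1+nh),\qquad0\le h\le1 .
\]
This function is concave, continuous and nondecreasing, and $w(0)=0$. Clearly $w(1/m)\le2w_m$. For $n\le m$ we have $w_n\ge w_m/C$, and for $n\ge m$ we have $w_nn/m\ge w_m/C$. Hence $w(1/m)\ge w_m/C$. The first condition in \eqref{wn} also gives $w(h)\le C\sqrt h$.

Put $a=\nabla\Lambda(\theta)$ and
\begin{equation}\label{body}
B=\Big\{a+h\frac\theta{|\theta|^2}+z\;:\;0\le h\le1,\ z\perp\theta,\ |z|\le w(h)\Big\}.
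\end{equation}
This is a convex body with dominating point $a$ and tilt $\theta$. On $B$ we have $h\le q\le Ch$. By concavity, $w(\lambda h)\ge\lambda w(h)$ for $0\le\lambda\le1$. Integrating over slices, we get
\[
c\,t\,w(t)^{d-1}\le V(t)\le C\,t\,w(t)^{d-1}\qquad(0<t\le1).
\]
Theorem~\ref{th:main} now yields $p_n\asymp n^{d/2-1}w_n^{d-1}=u_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:tame}]
By Proposition~\ref{pr:tame}, $V(t)\sim c't^\rho$ with $\rho$ rational, and $\frac{d+1}2\le\rho\le d$ by Lemma~\ref{le:V}. Apply Theorem~\ref{th:main} with $\gamma=\frac d2-\rho$.

For the last assertion, take $w(h)=h^\beta$ in \eqref{body}, with $\beta\in[\frac12,1]$ rational. This body is semialgebraic, and its exponent is $\gamma=\frac d2-1-(d-1)\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Theorem~\ref{th:main}(1) gives
\[
\frac{\log p_n}{\log n}=\frac d2-\frac{\log V(1/n)}{\log(1/n)}+o(1).
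\]
By Lemma~\ref{le:V}(b), the quotient $\log V(t)/\log t$ has the same upper and lower limits along $t=1/n$ as along all $t\to0$. So the first assertion follows from Proposition~\ref{pr:baire}.

The strictly convex bodies with $C^1$ boundary form a residual set \cite{K59, G77}. Choose one that also satisfies Proposition~\ref{pr:baire}, and choose a direction $u$ for which that proposition applies. Translate the body so that $u\cdot x$ is minimized at the point $x=u$. For the standard normal law, this is a dominating point with tilt $u$.
\end{proof}

\subsection{Conditioning on a convex set}

The Gibbs conditioning principle for blocks of growing length is studied in \cite{C84, DZ96}. Proposition~\ref{pr:sum} gives it for all block lengths $o(n)$, again with no regularity of $\mu$ or of $B$.

\begin{corollary}
In the setting of Theorem~\ref{th:main}, let $j=j(n)=o(n)$. The total variation distance between $\mu_\theta^{\otimes j}$ and the law of $(X_1,\ldots,X_j)$ given $S_n\in nB$ tends to $0$.
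\end{corollary}

\begin{proof}
Let $A=n(B-a)$. The conditional law has density $F_n(Y_j)/p_n$ with respect to $\mu_\theta^{\otimes j}$, where
\[
F_n(s)=\EE_\theta\big[e^{-\theta\cdot(s+Y_{n-j})};\ s+Y_{n-j}\in A\big].
\]
Let $s_n\in H_j$ be any sequence with $|s_n|=o(\sqrt n)$. The vector $Z=s_n+Y_{n-j}$ lies in $H_n$. By Lemma~\ref{le:llt} applied with $n-j$ steps, both estimates of that lemma hold with $Z$ in place of $Y_n$. So $Z$ satisfies \eqref{wllt} for any fixed $\delta,\ep$ and all large $n$. Proposition~\ref{pr:sum} applies to $Z$ and to $Y_n$ with the same $J$, and it gives $F_n(s_n)/p_n\to1$.

Under $\PP_\theta$ we have $Y_j/\sqrt n\to0$ in probability. Hence the density tends to $1$ in probability. It is nonnegative with mean $1$, so it tends to $1$ in $L^1$.
\end{proof}

\begin{thebibliography}{BRo65}
\footnotesize

\bibitem[AB97]{AB97} C. Andriani and P. Baldi, \emph{Sharp estimates of deviations of the sample mean in many dimensions}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 371--385.

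\bibitem[BR60]{BR60} R. R. Bahadur and R. Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. 31 (1960), 1015--1027.

\bibitem[BB05]{BB05} Ph. Barbe and M. Broniatowski, \emph{On sharp large deviations for sums of random vectors and multidimensional Laplace approximation}, Theory Probab. Appl. 49 (2005), 561--588.

\bibitem[BM99]{BM99} A. A. Borovkov and A. A. Mogul'skii, \emph{Integro-local limit theorems including large deviations for sums of random vectors. I, II}, Theory Probab. Appl. 43 (1999), 1--12; 45 (2001), 3--22.

\bibitem[BRo65]{BRo65} A. A. Borovkov and B. A. Rogozin, \emph{On the multi-dimensional central limit theorem}, Theory Probab. Appl. 10 (1965), 55--62.

\bibitem[C84]{C84} I. Csisz\'ar, \emph{Sanov property, generalized $I$-projection and a conditional limit theorem}, Ann. Probab. 12 (1984), 768--793.

\bibitem[DZ96]{DZ96} A. Dembo and O. Zeitouni, \emph{Refinements of the Gibbs conditioning principle}, Probab. Theory Related Fields 104 (1996), 1--14.

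\bibitem[D98]{D98} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[DM96]{DM96} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[EK96]{EK96} U. Einmahl and J. Kuelbs, \emph{Dominating points and large deviations for random vectors}, Probab. Theory Related Fields 105 (1996), 529--543.

\bibitem[F71]{F71} W. Feller, \emph{An introduction to probability theory and its applications, Vol. II}, second edition, Wiley, 1971.

\bibitem[G77]{G77} P. M. Gruber, \emph{Die meisten konvexen K\"orper sind glatt, aber nicht zu glatt}, Math. Ann. 229 (1977), 259--266.

\bibitem[I95]{I95} M. Iltis, \emph{Sharp asymptotics of large deviations in $\RR^d$}, J. Theoret. Probab. 8 (1995), 501--522.

\bibitem[KW25]{KW25} D. Kim and X. Wang, \emph{$L^2$ extension of holomorphic functions in the general non-analytic setting}, arXiv preprint, 2025.

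\bibitem[K59]{K59} V. Klee, \emph{Some new results on smoothness and rotundity in normed linear spaces}, Math. Ann. 139 (1959), 51--63.

\bibitem[N83]{N83} P. Ney, \emph{Dominating points and the asymptotics of large deviations for random walk on $\RR^d$}, Ann. Probab. 11 (1983), 158--167.

\bibitem[N84]{N84} P. Ney, \emph{Convexity and large deviations}, Ann. Probab. 12 (1984), 903--906.

\bibitem[PB19]{PB19} Y. Pan and K. Borovkov, \emph{The exact asymptotics of the large deviation probabilities in the multivariate boundary crossing problem}, Adv. in Appl. Probab. 51 (2019), no. 3; arXiv:1708.09605.

\bibitem[P65]{P65} V. V. Petrov, \emph{On the probabilities of large deviations for sums of independent random variables}, Theory Probab. Appl. 10 (1965), 287--298.

\bibitem[Sc14]{Sc14} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

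\bibitem[St65]{St65} C. Stone, \emph{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. 36 (1965), 546--551.

\bibitem[St67]{St67} C. Stone, \emph{On local and ratio limit theorems}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol. II, Part 2, University of California Press, 1967, 217--224.

\bibitem[V85]{V85} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.

\end{thebibliography}

\end{document}
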